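\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ts}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Toep}{Toep}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\rank}{rank}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\NN}{\mathcal{N}}
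\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\mathrel{\triangleleft}}
\allowdisplaybreaks

\title{The optimal regularity for products of functions\\ of polynomials in Wigner matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parraud and Schnelli proved that a product of functions of polynomials in Wigner and deterministic matrices is close to its free counterpart, within $N^{-1+\eps}$ for the trace and $N^{-1/2+\eps}$ for the entries, when the functions have four derivatives. They conjectured that two derivatives suffice. We show that $3/2$ derivatives suffice, and that this exponent cannot be lowered, even for a GUE matrix. For functions oscillating at frequency $t$, the error in the trace is at most $N^\eps(t/N+t^3/N^2)$, and the second term is attained. As an application, the Heisenberg evolution of any non-constant self-adjoint polynomial in Wigner matrices generates asymptotic freeness up to times $N^{2/3-\eps}$.
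\end{abstract}

\section{Introduction and main results}

By the theorems of Voiculescu \cite{Voi} and Dykema \cite{Dyk}, independent Wigner matrices behave in large dimension like free semicircular variables, free from any deterministic matrices. Quantitative versions for smooth test functions go back to Haagerup and Thorbj\o rnsen \cite{HT}. For GUE and deterministic matrices, the expected trace of a function of frequency $t$ is within $O(t^4/N^2)$ of its free value \cite{CGP,Par}.

Parraud and Schnelli \cite{PS} treated products of arbitrarily many functions, of arbitrary polynomials, in general Wigner matrices. Their error terms involve the Wiener norm $\int(1+|y|^\alpha)\,d|\mu|(y)$ of $f(s)=\int e^{\ii sy}d\mu(y)$, with $\alpha=4$ in general and $\alpha=2$ for the GUE and the GOE. They conjectured that $\alpha=2$ is always enough. In this paper we determine the best exponent.

Wigner matrices are as in \cite{PS}, see Definition \ref{def:wigner}. An event holds \emph{with high probability} if, for every $D$, its complement has probability at most $N^{-D}$ for large $N$. We write $\norm{f}_{C^\alpha}$ for the H\"older norm. For instance, $\norm f_{C^{3/2}}$ is the sum of $\norm f_\infty$, $\norm{f'}_\infty$ and the $\frac12$-H\"older constant of $f'$.

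\begin{theorem}\label{thm:main}
Consider
\begin{itemize}
\item independent Wigner matrices $Y=(Y_1,\dots,Y_d)$ of size $N$, real or complex,
\item deterministic matrices $A=(A_1,\dots,A_q)$ whose norms are bounded uniformly in $N$,
\item a free semicircular system $x=(x_1,\dots,x_d)$, free from $\M_N(\C)$,
\item fixed non-commutative polynomials $P_1,\dots,P_k$ in $Y,A,A^*$,
\item functions $f_1,\dots,f_k$, which may depend on $N$, such that for each $j$ either $f_j=\id_\R$, or $P_j$ is self-adjoint and $\norm{f_j}_\infty\le1$.
\end{itemize}
Set $Q=f_1(P_1)\cdots f_k(P_k)$, and let $\mathsf M_\alpha$ be the maximum of $1$ and of the norms $\norm{f_j}_{C^\alpha}$ with $f_j\ne\id_\R$. Then for every $\eps>0$ and all deterministic $\x,\y\in\C^N$, with high probability,
\begin{align}
\big|\ts_N Q(Y,A)-\tau_N\big(Q(x,A)\big)\big|&\le N^\eps\min\Big\{\frac{\mathsf M_{3/2}}{N},\ \frac{\mathsf M_1}{N}+\frac{\mathsf M_3}{N^2}\Big\},\label{eq:trace}\\
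\big|\big\langle\x,\big(Q(Y,A)-E_{\M_N}[Q(x,A)]\big)\y\big\rangle\big|&\le N^\eps\,\frac{\mathsf M_{3/2}}{\sqrt N}\,\norm\x\norm\y.\label{eq:scalar}
\end{align}
Here $\ts_N$ is the normalized trace, $\tau_N$ is the trace of the free product, and $E_{\M_N}$ is the conditional expectation onto $\M_N(\C)$.
\end{theorem}

For frequencies $t\le\sqrt N$, the bound \eqref{eq:trace} is $N^\eps t/N$. It is tempting to expect this up to $t=N$, as a local law would suggest. This is false.

\begin{theorem}\label{thm:opt}
Let $X$ be a GUE matrix and $\sqrt N\le t\le N^{2/3}$. There are deterministic matrices $A_1=A_1^*$, $A_2$, $A_3$ of norm at most $3$ such that $Q=\big(\sin(tP)A_3\big)^4$, with $P=A_1+A_2^*XA_2$, satisfies with high probability
\[
\big|\ts_NQ(X,A)-\tau_N\big(Q(x,A)\big)\big|\ge(\log N)^{-61}\,\frac{t^3}{N^2}.
\]
In particular, taking $t=N^{2/3}$, the bound $N^\eps\mathsf M_\alpha/N$ fails for every $\alpha<3/2$. The same holds with Wiener norms.
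\end{theorem}

Let us comment on these statements.
\begin{itemize}
\item The norm $\norm f_{C^\alpha}$ is bounded by a constant times the Wiener norm of order $\alpha$, and $\norm{f_j}_\infty\le1$ is only a normalization. Thus Theorem \ref{thm:main} implies the conjecture of \cite{PS}. It also improves their bounds for the GUE and the GOE.
\item For mesoscopic functions $f(N^a(\,\cdot-E))$, the error in \eqref{eq:trace} tends to zero for $a<2/3$, instead of $a<1/4$.
\item We do not know the best exponent for \eqref{eq:scalar} taken alone. It lies in $[1,3/2]$: if $X$ is a GUE matrix and $P=E_{11}XE_{11}$, then $\langle e_1,e^{\ii tP}e_1\rangle=e^{\ii tX_{11}}$ has fluctuations of order one at $t=\sqrt N$.
\end{itemize}

Finer estimates are known for special models. For a single Wigner matrix, Cipolloni, Erd\H os and Schr\"oder \cite{CES1,CES2} obtain Sobolev norms whose order grows with $k$. Local laws for one polynomial without deterministic matrices hold under stability conditions \cite{EKN}, which Guionnet, Huang and Wang \cite{GHW} verify outside finitely many energies. Cipolloni, Erd\H os and Henheik \cite{CEH} prove optimal one- and two-resolvent laws for $H_0+\lambda W$ with $H_0$ arbitrary. Theorem \ref{thm:opt} shows that long products involving general deterministic matrices obey a different limitation. The exponent $3/2$ is also the one that Chen, Garza-Vargas and van Handel \cite{CGH} suggest for the $1/N$ expansion of Gaussian models, where their method gives $2$. We do not study higher orders of that expansion.

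Our proof encodes the whole product in the determinant of one linear pencil, of size proportional to the frequency $t$. The expected logarithm of this determinant solves a Hamilton--Jacobi equation up to an error. Along a suitable characteristic, the error is controlled by the derivative of $\log\det\Im\Z$, where $\Z$ is the matrix-valued spectral parameter. It can therefore be integrated with no local law and no stability analysis. This argument uses a Poincar\'e inequality, so we first replace the entries by combinations of Gaussian and Gamma variables with the same three moments. For $t>\sqrt N$ the change of one entry is not a small perturbation, and we have to count the directions in which it is large.

Several ingredients are classical. Linearization comes from \cite{HT,And}, and characteristics from \cite{Pas,vSW}; see \cite{CEH} for their recent use in local laws. Approximate Hamilton--Jacobi equations for free energies are used in \cite{Mou}. The replacement of entries follows \cite{Cha,TV}, with matching by a Gaussian divisible law as in \cite{EYY} and with the interpolation of \cite{KY}. The variance term in Section \ref{sec:det} is the analogue of the remainder studied in \cite{CGP,Par}.

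As in \cite{CES1,PS}, such estimates show that time evolution creates freeness. The next theorem was proved in \cite{PS} for time differences $o(N^{1/4})$, and $o(N^{1/2})$ for the GUE and the GOE. We do not claim that $2/3$ is optimal here, since $P$ contains no deterministic matrix.

\begin{theorem}\label{thm:free}
Let $Y$ be as in Theorem \ref{thm:main}, and let $P$ be a non-constant self-adjoint polynomial in $Y$. Let $A_1,\dots,A_k$ be uniformly bounded deterministic matrices, each $A_i$ converging in distribution to some $a_i$. Let $\eps>0$, and let the real numbers $y_i=y_i^N$ satisfy $|y_i-y_j|\to\infty$ and $|y_i-y_j|\le N^{2/3-\eps}$ for $i\neq j$. Then almost surely the family $\big(e^{\ii y_iP(Y)}A_ie^{-\ii y_iP(Y)}\big)_{i\le k}$ converges in distribution to a free family $(a_1,\dots,a_k)$.
\end{theorem}

Section \ref{sec:frame} sets up the pencils and their spectral parameters. Section \ref{sec:red} proves concentration and carries out the replacement of the entries. Section \ref{sec:comp} compares the pencil with its free version. The three theorems are proved in Section \ref{sec:proofs}.

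\section{Framework and standard properties}\label{sec:frame}

\subsection{Definitions from random matrix theory}

\begin{defi}\label{def:wigner}
A Wigner matrix is a Hermitian random matrix $Y$ of size $N$ whose entries $(Y_{ab})_{a\le b}$ are independent and centered, with $\E|Y_{ab}|^2=1/N$ for $a\ne b$, and $\E|\sqrt NY_{ab}|^p\le C_p$ for all $a,b,p$.
\end{defi}

We index the independent entries of a tuple by $e=(i,a,b)$ with $a\le b$, and write $Y_e=(Y_i)_{ab}$. We denote by $\tr$ the non-normalized trace and by $\norm\cdot_p$ the non-normalized Schatten norms.

Throughout, $\eps>0$ is small and fixed, and $\rho=N^{-1/2+\eps}$. We write $U\lesssim V$ if $U\le N^{C\eps}V$ for large $N$, with $C$ independent of $\eps$. This notation also applies to positive matrices. For random quantities, the inequality is meant with high probability. All estimates are uniform in the deterministic parameters. The random variables that we integrate are bounded by a power of $N$ times a polynomial in the entries. Hence exceptional events contribute $O(N^{-D})$ to expectations, and we pass freely between high probability bounds and moment bounds.

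We use three standard facts. The first two can be found in \cite{BK}.
\begin{itemize}
\item[(R1)] With high probability, $\norm{Y_i}\le3$ and $\max_e|Y_e|\le\rho$.
\item[(R2)] Let $y$ be a vector of independent off-diagonal entries, let $c$ and $H$ be deterministic, and let $\delta>0$. With high probability, $|\langle c,y\rangle|\le N^{\delta-1/2}\norm c$ and $|\langle y,Hy\rangle-\tr H/N|\le N^{\delta-1}\norm H_2$.
\item[(R3)] Let $F$ be a real function of the entries, and let $F^{(e)}$ be its value when $Y_e$ is replaced by an independent copy. For $p\ge2$,
\[
\norm{F-\E F}_{L^p}\le C_p\Big\Vert\Big(\sum_e\E\big[|F-F^{(e)}|^2\,\big|\,Y\big]\Big)^{1/2}\Big\Vert_{L^p},
\]
see \cite{BBLM}. The same holds for $F$ with values in a Hilbert space: apply the real case to $\norm{F-\E F}$, and bound its mean by the Efron--Stein inequality.
\end{itemize}

\subsection{Linear pencils}

Fix $n$, a Hermitian $K_0\in\M_n(\C)$ and a projection $J\in\M_n(\C)$ such that $K_0-\ii J$ is unitary. A \emph{pencil} is an expression
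\begin{equation}\label{eq:pencil}
L(Y)=\mathsf A+\sum_{i=1}^dK_i\otimes Y_i,\qquad \sum_{i=1}^d\norm{K_i}\le\frac1{30},\qquad\norm{\mathsf A-K_0\otimes1}\le\frac1{10},
\end{equation}
with $K_i\in\M_n(\C)$ and $\mathsf A\in\M_n(\C)\otimes\M_N(\C)$ Hermitian and deterministic. Constants may depend on $n$ and $d$, but not on $\mathsf A$ or the $K_i$. In particular, we may rescale the $K_i$ by any factor in $[0,1]$. We omit identity factors in tensor products, and we set $S(B)=\sum_{i=1}^d K_iBK_i$.

The following is a normalized form of the linearization of \cite{And}.

\begin{lemma}\label{lem:lin}
Let $P$ be a self-adjoint polynomial in $Y,A,A^*$. After multiplying $P$ by a small positive constant, there is a pencil with $J=\mathsf e\mathsf e^*$ of rank one such that, when $\norm{Y_i}\le3$ and $\Im z>0$,
\[
\mathsf e^*(L(Y)-zJ)^{-1}\mathsf e=(P(Y,A)-z)^{-1},\qquad\norm{(L(Y)-zJ)^{-1}}\le C(1+1/\Im z).
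\]
The same holds with $x$ in place of $Y$. The two bounds in \eqref{eq:pencil} can be made arbitrarily small.
\end{lemma}

\begin{proof}
Write $P=R+R^*$, and pad the monomials of $R$ with constant letters so that they all have the same length $p$. Then $R=u^*(1-U)^{-1}u'$ for scalar vectors $u,u'$ and a nilpotent matrix $U$, which carries the letters of each monomial on a superdiagonal. Take
\[
L=\begin{pmatrix}0&u^*&u'^*\\u&0&U^*-1\\u'&U-1&0\end{pmatrix}.
\]
The lower right block has a polynomial inverse, and Schur's formula gives both claims. Multiplying $U,u,u'$ by $c$ multiplies $P$ by $c^{p+2}$. Finally, $K_0$ is the value of $L$ at $c=0$.
\end{proof}

\subsection{The matrix upper half-plane}

Let $\HH_m=\{\Z\in\M_m(\C):\Im\Z>0\}$. For $V\ge0$ we write $B\dom V$ if
\[
|\langle y,By'\rangle|^2\le\langle y,Vy\rangle\langle y',Vy'\rangle\quad\text{for all }y,y'.
\]
Equivalently, $B=V^{1/2}UV^{1/2}$ with $\norm U\le1$. Such relations can be added and compressed. We write $\Z\sim_C\Z^0$ if $\Z-\Z^0\dom C\,\Im\Z^0$ and $\Im\Z\ge C^{-1}\Im\Z^0$. In that case also $\Im\Z\le(1+C)\Im\Z^0$.

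\begin{lemma}\label{lem:harnack}
Let $F:\HH_m\to\HH_{m'}$ be holomorphic. If $\Z\sim_C\Z^0$, then $F(\Z)\sim_{C'}F(\Z^0)$, where $C'$ depends only on $C$. If $m=1$, then $\Im F(\ii u)\ge\min(u/u',u'/u)\,\Im F(\ii u')$ for $u,u'>0$.
\end{lemma}

\begin{proof}
The point $\Z^0+\zeta(\Z-\Z^0)$ lies in $\HH_m$ when $\zeta$ is within $C^{-2}$ of $[0,1]$. Map this region conformally onto the unit disc, sending $0$ to $0$ and $1$ to a point of modulus $r=r(C)<1$. A holomorphic map from the disc to $\HH_{m'}$ has the form $\Re F(0)+\ii\int\frac{w+\zeta}{w-\zeta}\,d\mu(w)$, where $\mu$ is a positive matrix measure of mass $\Im F(0)$. At $|\zeta|=r$ the kernel has real part at least $\frac{1-r}{1+r}$, and differs from $1$ by at most $\frac{2r}{1-r}$. This proves the first claim. The second is Harnack's inequality.
\end{proof}

\subsection{Toeplitz spectral parameters}

Fix $\eta\in[1/N,1/10]$ and an integer $T$, and set
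\[
t=1/\eta,\qquad1\le T\le t,\qquad\kappa=1+t^2/N.
\]
For $\Z\in\HH_{Tn}$, we define on $\C^T\otimes\C^n\otimes\C^N$
\[
\G=(1_T\otimes L(Y)-\Z)^{-1},\qquad g=\ts_N\G\in\M_{Tn}(\C),\qquad\Phi(Y,\Z)=\log|\det(1_T\otimes L(Y)-\Z)|,
\]
where $\ts_N$ acts on the last factor. The blocks of $\G$ with respect to this factor are $\G_{ab}\in\M_{Tn}(\C)$, and $\G_{II}=(\G_{ab})_{a,b\in I}$. With $\Omega=\Im\Z$, we have the Ward identities
\begin{equation}\label{eq:ward}
\G^*\Omega\,\G=\G\,\Omega\,\G^*=\Im\G,\qquad\norm{\Omega^{1/2}\G\,\Omega^{1/2}}\le1.
\end{equation}
Likewise, $\Lambda_I=-\Im(\G_{II})^{-1}$ is positive, and
\begin{equation}\label{eq:ward2}
\G_{II}^*\Lambda_I\G_{II}=\G_{II}\Lambda_I\G_{II}^*=\Im\G_{II}\le\Lambda_I^{-1}.
\end{equation}

Let $\G^{x}_v=(1_T\otimes L(\sqrt vx)-\Z)^{-1}$ and $m_v(\Z)=(\id\otimes\tau_N)\G_v^x$. The free analogue of $\Phi$ is
\[
\Phi^x_v(\Z)=N\,\Re(\tr\otimes\tau_N)\log(1_T\otimes L(\sqrt vx)-\Z),
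\]
with the principal logarithm. We recall from \cite{HRS,MS} that
\begin{equation}\label{eq:sub}
E_{\M_N}[\G_v^x]=\big(\mathsf A-\Z-vS(m_v)\big)^{-1},
\end{equation}
and that $m_v$ is the only solution in $\HH_{Tn}$ of $m=\ts_N(\mathsf A-\Z-vS(m))^{-1}$. The Schwinger--Dyson equation for $x$ reads $(\id\otimes\tau_N)(x_i\G_v^x)=-\sqrt v\,m_vK_im_v$, so that
\begin{equation}\label{eq:HJ}
\partial_v\Phi_v^x=-\frac N2\Re\tr\big(m_vS(m_v)\big).
\end{equation}
The derivatives of $\Phi$ and $\Phi_v^x$ with respect to $\Z$, in a direction $\Theta$, are $-N\Re\tr(g\Theta)$ and $-N\Re\tr(m_v\Theta)$.

For a bounded matrix function $h$ on the unit circle, let $\Toep(h)=(\hat h(\sigma-\sigma'))_{0\le\sigma,\sigma'<T}$. This map is linear, unital and positive. On holomorphic functions it is multiplicative, since $\Toep(h)$ is then multiplication by $h(\lambda)$ modulo $\lambda^T$.

\begin{defi}
A \emph{symbol} is a function $Z$ with values in $\M_n(\C)$, continuous on the closed unit disc and holomorphic inside, such that $\Im Z\ge\eta$, $\norm Z\le CN$ and $\norm{Z(0)-\ii J}\le1/4$. A point $\Z$ is \emph{admissible}, with symbol $Z$, if $\Z\sim_C\Toep(Z)$. Here $C$ does not depend on $N$.
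\end{defi}

An admissible point satisfies $\Im\Z\ge\eta/C$. At $\Z=\Toep(Z)$ we have $\G=\Toep(G)$, with $G(\lambda)=(L(Y)-Z(\lambda))^{-1}$, and also $(\G_{II})^{-1}=\Toep((G_{II})^{-1})$. We denote by $B^\Gamma$ the partial transpose, $(B^\Gamma)_{ab}=B_{ba}$. It preserves $\norm\cdot_2$.

\begin{lemma}\label{lem:time}
If $\Z$ is admissible and $\norm{Y_i}\le3$, the $T^2$ blocks $\G(\sigma,\sigma')\in\M_n(\C)\otimes\M_N(\C)$ have norm at most $C$. Consequently,
\[
\norm{\G^\Gamma}+\norm{(K_i\G)^\Gamma}\le CT,\qquad\norm\G_2^2+\sum_{a,b}|\tr(K_i\G_{ab})|^2\le CNT^2.
\]
\end{lemma}

\begin{proof}
Since $K_0-\ii J$ is unitary, $\norm{G(0)}\le2$. Since $\Im G\ge0$, the integral representation used in Lemma \ref{lem:harnack} bounds every Taylor coefficient of $G$ by $4$. This proves the claim for $\G^0=\Toep(G)$. In general $\G-\G^0\dom C\,\Im\G^0$ by Lemma \ref{lem:harnack}, and the diagonal blocks of $\Im\G^0$ equal $\Im G(0)$. The consequences follow because partial transposition on $\M_n(\C)\otimes\M_N(\C)$ has norm bounded in terms of $n$.
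\end{proof}

\section{Reduction of the problem to an infinitely divisible ensemble}\label{sec:red}

\subsection{Bounds on the blocks of the resolvent}

We start with a lower bound on $\Lambda_I$ at a single spectral parameter. It holds whatever the deterministic part of the pencil is, at the price of discarding a few directions. Let $\ell=\lceil N^\eps\rceil$.

\begin{lemma}\label{lem:HW}
With high probability, the following holds for all $u\ge1/N$ and all $Z\in\M_n(\C)$ with $\Im Z\ge u$ and $\norm Z\le CN$. Let $G=(L(Y)-Z)^{-1}$. Then $\Im G=H+H'$ with $H,H'\ge0$ and
\[
\tr H'\le C\ell/u,\qquad-\Im(G_{II})^{-1}\ge c\,\big(u+S(\ts_NH)\big)\otimes1_I\quad\text{for all }|I|\le2.
\]
The matrices $H,H'$ can be chosen measurably in $Z$.
\end{lemma}

\begin{proof}
Let $s_1(B)\ge s_2(B)\ge\cdots$ be the singular values of $B$, and $\tail_\ell(B)=\sum_{j>\ell}s_j(B)^2$. This is the squared Hilbert--Schmidt distance from $B$ to the matrices of rank at most $\ell$.

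\textbf{Step 1 (A lower bound which ignores shifts):} For $y$ as in (R2) and deterministic $c,B$, we claim that with high probability
\begin{equation}\label{eq:shift}
\norm{c+By}^2\ge\tail_\ell(B)/(2N).
\end{equation}
Choose a contraction $U$ such that $B'=UB$ has singular values $\min(s_j(B),s_\ell(B))$. Then $Nh^2:=\norm{B'}_2^2$ is at least $\tail_\ell(B)$ and at least $\ell\norm{B'}^2$. By (R2),
\[
\norm{Uc+B'y}^2=\norm{Uc}^2+h^2+O\big(\ell^{-1/4}(\norm{Uc}h+h^2)\big)\ge h^2/2,
\]
which proves \eqref{eq:shift}.

\textbf{Step 2 (Schur's formula):} Put $B=(\Im Z)^{1/2}G$, so that $B^*B=\Im G$. For $w\in\C^n$, let $B_w$ be the map $\xi\mapsto B(w\otimes\xi)$ on $\C^N$. Define
\[
q(w)=u\norm w^2+N^{-1}\tail_{\ell+2n}(B_w).
\]
Let $G^{(I)}$ be the resolvent with the rows and columns in $I$ removed. It differs from $G$ by a matrix of rank at most $2n$. For $w=(w_a)_{a\in I}$, Schur's formula gives
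\[
-\langle w,\Im(G_{II})^{-1}w\rangle=\langle w,(\Im Z)w\rangle+\Big\Vert(\Im Z)^{1/2}G^{(I)}\Big(\mathsf A_{I^cI}w+\sum_{i,\,a\in I}K_iw_a\otimes y_{i,a}\Big)\Big\Vert^2,
\]
where $y_{i,a}$ is the $a$-th column of $Y_i$ restricted to $I^c$. These columns are independent of $G^{(I)}$. The tail of a matrix is at least that of any block of its columns. So \eqref{eq:shift} yields
\begin{equation}\label{eq:q}
-\langle w,\Im(G_{II})^{-1}w\rangle\ge c\sum_{a\in I}\Big(u\norm{w_a}^2+\sum_iq(K_iw_a)\Big).
\end{equation}
For unit $w$, the left side is at least $1/N$, and both sides are $N^C$-Lipschitz in $(w,Z,u)$. A net argument therefore gives \eqref{eq:q} for all $w,Z,u,I$ at once.

\textbf{Step 3 (Choice of the discarded directions):} Among the bases $(w^1,\dots,w^n)$ of $\C^n$ with $q(w^j)=1$, take one whose determinant has maximal modulus. If $w=\sum_jc_jw^j$, then replacing $w^j$ by $w/\sqrt{q(w)}$ shows that $|c_j|^2\le q(w)$. Let $\Pi$ project onto the sum over $j$ of the spans of the first $\ell+2n$ left singular vectors of $B_{w^j}$. Then $\norm{(1-\Pi)B_{w^j}}_2^2\le N$, and hence $\norm{(1-\Pi)B_w}_2^2\le Nn^2q(w)$ for all $w$.

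Set $H=B^*(1-\Pi)B$ and $H'=B^*\Pi B$. We have just shown that $\langle w,(\ts_NH)w\rangle\le n^2q(w)$, so \eqref{eq:q} gives the lower bound. Moreover $\tr H'\le\rank\Pi\cdot\norm B^2\le C\ell/u$. After doubling $n^2$, the same $\Pi$ works in a neighbourhood of $Z$, which gives measurability.
\end{proof}

To count large directions we use $\NN(B)=\sum_j\min(1,s_j(B)^4)$. Weyl's inequalities give
\begin{equation}\label{eq:subadd}
\NN(B_1+\dots+B_p)\le p^5\big(\NN(B_1)+\dots+\NN(B_p)\big).
\end{equation}

\begin{prop}\label{prop:weights}
Let $Z$ be a symbol. With high probability, there are positive matrices $V_1,\dots,V_N\in\M_{Tn}(\C)$ such that $\norm{V_a}\lesssim t$,
\begin{equation}\label{eq:count}
\sum_e\NN_e\lesssim T\kappa,\qquad\text{where }\NN_e=\NN\big(N^{-1/2}V_a^{1/2}K_iV_b^{1/2}\big),
\end{equation}
and such that, simultaneously for all $\Z\sim_C\Toep(Z)$,
\begin{equation}\label{eq:dom}
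\G_{II}\dom\bigoplus_{a\in I}V_a\quad(|I|\le2),\qquad\G_{aa}S(\Im g)\G_{aa}^*\lesssim\kappa\,\Im\G_{aa}.
\end{equation}
\end{prop}

\begin{proof}
A bar denotes the average over $a\in\{1,\dots,N\}$.

\textbf{Step 1 (Dyadic scales):} Let $\gamma$ be the smallest number $2^j\eta$, $j\ge0$, which is at least $N^{-1/2}$. The letters $u,u'$ run over $\eta,2\eta,\dots,\gamma$. We put $\theta(u,u')=\max(u/u',u'/u)$, so that $\theta^2\le4\kappa$. Let $\G^u$ and $\Lambda^u_I$ correspond to $\Toep(Z)+\ii(u-\eta)$.

Apply Lemma \ref{lem:HW} to $Z(\lambda)+\ii(u-\eta)$ for $|\lambda|=1$, and set $R_a^u=\Toep(H_{aa})$ and $F_a^u=\Toep(H'_{aa})$. Since $\Toep$ is positive,
\[
\Im\G^u_{aa}=R^u_a+F^u_a,\qquad\bar F^u\lesssim\frac1{Nu},\qquad\Lambda^u_I\ge c\big(u+S(\bar R^u)\big)\otimes1_I.
\]
By the second part of Lemma \ref{lem:harnack}, $\Lambda^u_I\ge\Lambda_I^{u'}/\theta(u,u')$. There are $O(\log N)$ scales, so
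\begin{equation}\label{eq:D}
D^u\otimes1_I\lesssim\Lambda^u_I,\qquad\text{where }D^u=u+\sum_{u'}\frac{S(\bar R^{u'})}{\theta(u,u')}.
\end{equation}
For admissible $\Z$, Lemma \ref{lem:harnack} gives $\Im g\le C(\bar R^\eta+\bar F^\eta)$ and $\Lambda_{\{a\}}\ge c\Lambda^\eta_{\{a\}}$. Hence
\[
S(\Im g)\lesssim D^\eta+\frac1{N\eta}\le\kappa D^\eta\lesssim\kappa\Lambda_{\{a\}}.
\]
Together with \eqref{eq:ward2}, this proves the second claim of \eqref{eq:dom}.

\textbf{Step 2 (The weights):} Let $W_a>0$ solve $W_aD^\gamma W_a=\Im\G^\gamma_{aa}$; then $\norm{W_a}\le1/\gamma$. Write $W=\bigoplus_{a\in I}W_a$, $U=W^{-1/2}\G^\gamma_{II}W^{-1/2}$ and $\Xi=W^{1/2}D^\gamma W^{1/2}$. For $|I|\le2$ we have $\Im\G_{II}\le2\bigoplus_a\Im\G_{aa}$. So \eqref{eq:ward2} and \eqref{eq:D} give $U^*\Xi U\lesssim\Xi$ and $U\Xi U^*\lesssim\Xi$. In other words $\norm{\Xi^{\pm1/2}U\Xi^{\mp1/2}}\lesssim1$, and the three lines theorem yields $\norm U\lesssim1$.

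Next, $\G^u-\G^{2u}=-\ii u\G^u\G^{2u}\dom\Im\G^u+\Im\G^{2u}$ by \eqref{eq:ward}. Also $\G-\G^\eta\dom C\,\Im\G^\eta$ by Lemma \ref{lem:harnack}. Summing these relations, the first claim of \eqref{eq:dom} holds with
\[
V_a=N^{C\eps}\Big(W_a+\sum_u(R^u_a+F^u_a)\Big),
\]
and $\norm{V_a}\lesssim t$.

\textbf{Step 3 (Counting):} The matrix $V_a$ is a sum of $O(\log N)$ families $(v_a)_a$. Each has a scale $u$ and a companion family $(p_a)_a$ with
\[
v_aD^uv_a\lesssim p_a.
\]
For $v_a=W_a$ we take $u=\gamma$ and $p_a=\Im\G_{aa}^\gamma$. For $v_a=R^u_a$ or $F^u_a$ we take $p_a=v_a$, and use $v_a\le\Im\G^u_{aa}\lesssim(D^u)^{-1}$. Call the families $F^u$ exceptional and the others regular. For every scale $u'$ we have
\[
S(\bar p)\lesssim c(u,u')D^{u'},\qquad c(u,u')=\begin{cases}\theta(u,u')&\text{for a regular family,}\\1/(Nuu')&\text{for an exceptional one.}\end{cases}
\]
For the family $W$, this uses $1/(N\gamma u')\le\gamma/u'$.

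Up to the factor $N^{C\eps}$, the nonzero singular values of $V_a^{1/2}K_iV_b^{1/2}$ are those of the block matrix $(v_a^{1/2}K_iv_b'^{1/2})$ indexed by pairs of families. By \eqref{eq:subadd}, it suffices to treat one pair $v,v'$. Let $u,u'$ be its scales and $c,c'$ its constants, and write $K=K_i$, $D=D^u$, $D'=D^{u'}$.

The squared singular values of $v_a^{1/2}Kv_b'^{1/2}$ are the eigenvalues of $Kv_aKv_b'$. By Schur's inequality,
\[
\norm{v_a^{1/2}Kv_b'^{1/2}}_4^4\le\norm{D'^{-1/2}Kv_aKv_b'D'^{1/2}}_2^2\lesssim\tr\big(D'^{-1}Kv_aKp_b'Kv_aK\big).
\]
Average first over $b$, using $K\bar p'K\lesssim c'D$. Then average over $a$, using $v_aDv_a\lesssim p_a$ and $K\bar pK\lesssim cD'$. We get
\[
\sum_{a,b}\NN\big(N^{-1/2}v_a^{1/2}Kv_b'^{1/2}\big)\lesssim cc'T.
\]
For two regular families, $cc'=\theta^2\le4\kappa$. For one of each kind, $cc'=1/(N\min(u,u')^2)\le\kappa$. For two exceptional families we use instead $\NN(B)\le\norm B_2^2$. The sum is then at most $N\tr(\bar F^uK\bar F^{u'}K)\lesssim T/(Nuu')\le T\kappa$.
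\end{proof}

\subsection{Concentration and replacement of the entries}

Adding $\xi$ to the entry $Y_e$ adds to the pencil the matrix
\[
\V_e(\xi)=K_i\otimes(\xi E_{ab}+\bar\xi E_{ba})\quad(a<b),\qquad\V_e(\xi)=\xi K_i\otimes E_{aa}\quad(a=b,\ \xi\in\R).
\]
With $I=\{a,b\}$, it changes $\Phi$ by
\[
\phi_e(\xi)=\log|\det(1+\V_e(\xi)\G_{II})|.
\]
If $\G'$ is the new resolvent, then $(1+\V_e\G_{II})^{-1}=1-\V_e\G'_{II}$. Hence, for admissible $\Z$,
\begin{equation}\label{eq:inv}
\norm{(1+\V_e(\xi)\G_{II})^{-1}}\le1+Ct|\xi|.
\end{equation}

\begin{lemma}\label{lem:entry}
On the event of Proposition \ref{prop:weights}, for all $\Z\sim_C\Toep(Z)$ and all $e$, there is a polynomial $p_e$ of degree at most three in $(\Re\xi,\Im\xi)$ such that, for $|\xi|\le2\rho$,
\[
|\phi_e(\xi)-p_e(\xi)|\lesssim\NN_e,\qquad\big|\phi_e(\xi)-\Re\tr(\V_e(\xi)\G)\big|^2\lesssim T\kappa\,\NN_e.
\]
\end{lemma}

\begin{proof}
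Write $\G_{II}=V^{1/2}UV^{1/2}$, with $V=\bigoplus_{a\in I}V_a$ and $\norm U\le1$. Then $\phi_e=\log|\det(1+X)|$, where $X=UV^{1/2}\V_e(\xi)V^{1/2}$. By \eqref{eq:inv}, both $1+X$ and its inverse have norm at most $N^C$.

Split the singular value decomposition of $V_a^{1/2}K_iV_b^{1/2}$ at the level $1/(4\rho)$. This gives $X=X'+X''$, both terms being real-linear in $\xi$, with
\[
\norm{X'}\le\tfrac12,\qquad\norm{X'}_4^4+\rank X''\lesssim\NN_e,\qquad\norm{X''}\lesssim\sqrt\kappa.
\]
The matrix $(1+X')^{-1}(1+X)$ differs from the identity by a matrix of rank $\rank X''$, and its singular values lie in $[N^{-C},N^C]$. Therefore
\[
\big|\phi_e-\log|\det(1+X')|\big|\le C\log N\cdot\rank X''.
\]
The first claim follows with $p_e=\Re\tr(X'-X'^2/2+X'^3/3)$. For the second, we have
\[
|\phi_e-\Re\tr X|\lesssim\norm{X'}_2^2+\sqrt\kappa\,\rank X''.
\]
Since the matrices have size at most $2nT$, we conclude with $\norm{X'}_2^4\le2nT\norm{X'}_4^4$ and $(\rank X'')^2\le2nT\rank X''$.
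\end{proof}

We now define the comparison ensemble. For each $e$, choose a finitely supported law $\sum_j\pi_j\delta_{z_j}$ with the same joint moments of the real and imaginary parts as $Y_e$, up to degree $N$. Such a law exists by the Richter--Tchakaloff theorem \cite{BT}. Let $\zeta_e$ be a centered Gaussian variable in $\C=\R^2$ with the same covariance as $Y_e$. Set
\begin{equation}\label{eq:gamma}
Y^v_e=\sqrt v\,\zeta_e\quad(0\le v\le\tfrac12),\qquad Y^v_e=\frac{\zeta_e}{\sqrt2}+\sum_jz_j\gamma_j\quad(\tfrac12<v\le1).
\end{equation}
Here $\gamma_j$ has the Gamma law of shape $(v-\frac12)\pi_j$ and scale $1$, and all variables are independent.

The $r$-th cumulant of a Gamma law of shape $\alpha$ is $\alpha(r-1)!$. So the $r$-th cumulant tensor of $\sum_jz_j\gamma_j$ is $(v-\frac12)(r-1)!$ times the $r$-th moment tensor of $Y_e$, for $r\le N$. It follows that $Y^v/\sqrt v$ is a tuple of Wigner matrices, with moment bounds uniform in $v$. It also follows that $Y^1_e$ and $Y_e$ have the same moments up to degree three.

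A Gamma variable of any shape satisfies $\operatorname{Var}f(\gamma)\le\E[\gamma|f'(\gamma)|^2]$, which is the spectral gap of the Laguerre operator \cite{BGL}. By tensorization, for a smooth function $F$ with values in a Hilbert space,
\begin{equation}\label{eq:poinc}
\E\norm{F(Y^v)-\E F(Y^v)}^2\le\sum_e\E\big[\omega_e\norm{\nabla_eF(Y^v)}^2\big],\qquad\omega_e=\E|Y_e|^2+\sum_j|z_j|^2\gamma_j.
\end{equation}
The same cumulant formula shows that $N\omega_e$ has bounded moments, so $\omega_e\lesssim1/N$.

\begin{prop}\label{prop:replace}
If $\Z$ is admissible, then $|\Phi(Y,\Z)-\E\Phi(Y^1,\Z)|\lesssim T\kappa$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:time} and \ref{lem:entry} and by \eqref{eq:count},
\[
\sum_e\sup_{|\xi|\le2\rho}|\phi_e(\xi)|^2\lesssim\frac1N\sum_{i,a,b}|\tr(K_i\G_{ab})|^2+T\kappa\sum_e\NN_e\lesssim T^2\kappa^2.
\]
Hence $|\Phi(Y,\Z)-\E\Phi(Y,\Z)|\lesssim T\kappa$ by (R3).

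For $\theta\in[0,1]$, let $\tilde Y$ have independent entries, with the law of $Y_e$ with probability $\theta$ and that of $Y^1_e$ otherwise. This is a tuple of Wigner matrices. Let $\xi_e,\xi_e'$ be copies of $Y_e,Y_e^1$, independent of $\tilde Y$. With $\phi_e$ computed at $\tilde Y$,
\[
\frac d{d\theta}\E\Phi(\tilde Y,\Z)=\sum_e\E\big[\phi_e(\xi_e-\tilde Y_e)-\phi_e(\xi_e'-\tilde Y_e)\big].
\]
Conditionally on $\tilde Y$, the contribution of $p_e$ vanishes, because three moments match. By Lemma \ref{lem:entry} and \eqref{eq:count}, the derivative is $\lesssim T\kappa$ in modulus. Integrating over $\theta$ finishes the proof.
\end{proof}

\section{Comparison with free semicircular variables}\label{sec:comp}

In this section we write $\Omega=\Im\Z$ and
\[
B_i=\Omega^{-1/2}K_i\G\,\Omega^{1/2},\qquad\B=\tr\big(\Omega^{-1}S(\Im g)\big).
\]
For admissible $\Z$, the Ward identities \eqref{eq:ward} give
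\begin{equation}\label{eq:B}
\norm{B_i}\le Ct,\qquad\sum_i\norm{B_i}_2^2=N\B.
\end{equation}

\subsection{The determinant}\label{sec:det}

\begin{prop}\label{prop:det}
Let $\Z$ be admissible, with a symbol satisfying $\norm{Z(0)-\ii J}\le1/8$. Then
\begin{equation}\label{eq:det}
|\Phi(Y,\Z)-\Phi_1^x(\Z)|\lesssim T\kappa.
\end{equation}
Moreover, for every fixed $p\geq1$ and every deterministic $\Theta\in\M_{Tn}(\C)$ with $\Theta\dom C\,\Omega$,
\begin{equation}\label{eq:coef}
\big|\tr(\Theta\G)^p-N(\tr\otimes\tau_N)(\Theta\G_1^x)^p\big|\lesssim T\kappa.
\end{equation}
\end{prop}

By Proposition \ref{prop:replace}, it remains to compare $\E\Phi(Y^1,\Z)$ with $\Phi_1^x(\Z)$. The first two steps show that $\E\Phi(Y^v,\Z)$ almost solves \eqref{eq:HJ}. The third integrates the error.

\begin{proof}
In Steps 1 and 2, $\Z$ is any admissible point and $\G$ is built from $Y^v$. We write $\bar g_v=\E g$.

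\textbf{Step 1 (The derivative in $v$):} We claim that, for $v\in(0,1)\setminus\{\frac12\}$,
\begin{equation}\label{eq:drift}
\Big|\partial_v\E\Phi(Y^v,\Z)+\frac N2\Re\,\E\tr\big(gS(g)\big)\Big|\lesssim\kappa(1+\E\B).
\end{equation}
Let $\xi_e$ have the law $\sum_j\pi_j\delta_{z_j}$ and be independent of $Y^v$. Put $X_e(\xi)=\Omega^{-1/2}\V_e(\xi)\G_{II}\Omega^{1/2}$. For $a<b$, dropping the index $i$,
\[
X_e(\xi)=\begin{pmatrix}\xi B_{ba}&\xi B_{bb}\\\bar\xi B_{aa}&\bar\xi B_{ab}\end{pmatrix},
\]
while $X_e(\xi)=\xi B_{aa}$ for $a=b$.

For $v<\frac12$, the heat equation gives $\partial_v\E\Phi=-\frac12\sum_e\Re\,\E\tr X_e(\xi_e)^2$. The terms containing $\E|\xi_e|^2=1/N$ add up to $-\frac N2\Re\,\E\tr(gS(g))$, apart from those with $a=b$. All remaining terms are of the form $O(1/N)\tr(B_{ab})^2$, with $a=b$ allowed. By \eqref{eq:B}, their sum is $O(\B)$.

For $v>\frac12$, the generator of the Gamma process gives
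\[
\partial_v\E\Phi=\sum_e\E\int_0^\infty\phi_e(s\xi_e)\frac{e^{-s}}s\,ds.
\]
By \eqref{eq:inv}, the eigenvalues $\lambda$ of $X_e(\xi)$ satisfy $|1+\lambda|\ge(1+Ct|\xi|)^{-1}$. Also $\sum|\lambda|^4\le\norm{X_e^2}_2^2$. Treating $|\lambda|\le\frac12$ and $|\lambda|>\frac12$ separately, we obtain for every $\xi$
\[
\big|\phi_e(\xi)-\Re\tr(X_e-X_e^2/2)\big|\le|\tr X_e^3|+C\log(2+t|\xi|)\norm{X_e^2}_2^2.
\]
The linear term has mean zero. Since $\int_0^\infty se^{-s}ds=1$, the quadratic term is the same as for $v<\frac12$.

To bound the rest, let $w_e$ be the largest Hilbert--Schmidt norm among $B_{aa}B_{bb}$, $B_{bb}B_{aa}$, and the products of two blocks of $B_{II}$ containing $B_{ab}$ or $B_{ba}$. Then
\[
\norm{X_e^2}_2\le C|\xi|^2w_e,\qquad|\tr X_e^3|\le C|\xi|^3\big(\norm{B_{ab}}_2+\norm{B_{ba}}_2\big)w_e.
\]
By \eqref{eq:B}, the products containing $B_{ab}$ or $B_{ba}$ contribute at most $Ct^2N\B$ to $\sum_ew_e^2$. For the others, we use $\G_{bb}\Omega\G_{bb}^*\le\Im\G_{bb}$ and then \eqref{eq:dom}, which applies because $v\ge\frac12$:
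\[
\frac1{N^2}\sum_{a,b}\norm{B_{aa}B_{bb}}_2^2\le\frac1N\sum_a\tr\big(\Omega^{-1}K_i\G_{aa}S(\Im g)\G_{aa}^*K_i\big)\lesssim\kappa\B.
\]
Thus $\sum_ew_e^2\lesssim N^2\kappa\B$. After integration over $s$ and $\xi_e$, the quartic terms sum to $\lesssim\kappa\B$. By the Cauchy--Schwarz inequality, the cubic terms sum to $\lesssim\sqrt\kappa\,\B$. This proves \eqref{eq:drift}.

\textbf{Step 2 (The variance of $g$):} We claim that
\begin{equation}\label{eq:var}
N\big|\E\tr\big(gS(g)\big)-\tr\big(\bar g_vS(\bar g_v)\big)\big|\lesssim\kappa(1+\E\B).
\end{equation}
Let $F_j=\Omega^{-1/4}K_jg\,\Omega^{1/4}$. The left side is at most $N\sum_j\E\norm{F_j-\E F_j}_2^2$. Put $C_i(z)=\Omega^{-z}(K_i\G)^\Gamma\Omega^z$. The derivative of $F_j$ when $Y_i$ moves in the direction $E_{ab}$ is
\[
-\frac1N\sum_c\Omega^{-1/4}K_j\G_{ca}K_i\G_{bc}\Omega^{1/4}=-\frac1N\big(C_j(\tfrac14)C_i(\tfrac14)\big)_{ab}.
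\]
On the line $\Re z=0$ we have $\norm{C_i(z)}\le CT$, by Lemma \ref{lem:time}. On the line $\Re z=\frac12$ we have $\norm{C_i(z)}_2^2\le N\B$, by \eqref{eq:B}. Complex interpolation of Schatten norms gives
\[
\norm{C_i(\tfrac14)}_4^4\le CT^2N\B.
\]
Hence $\sum_e\norm{\nabla_eF_j}_2^2\le CT^2\B/N$. Now \eqref{eq:var} follows from \eqref{eq:poinc}, as $T^2/N\le\kappa$.

\textbf{Step 3 (The characteristic):} Let $\Z_s$, $s\in[0,1]$, solve the deterministic equation
\[
\dot\Z_s=\tfrac12S\big(\bar g_{1-s}(\Z_s)+m_{1-s}(\Z_s)\big),\qquad\Z_0=\Z.
\]
The vector field is holomorphic in $\Z$, has nonnegative imaginary part, and is bounded by $\norm{(\Im\Z)^{-1}}$. So the solution exists, and $\Z\mapsto\Z_s$ is a holomorphic self-map of $\HH_{Tn}$.

This map sends $\Toep(Z)$ to $\Toep(Z_s)$, where $Z_s(\lambda)$ solves the same equation with $T=1$. As long as $\norm{Z_s(0)-\ii J}\le1/4$, both $\bar g$ and $m$ have norm at most $3$ at $Z_s(0)$, so that $\Vert\dot Z_s(0)\Vert\le1/300$. Hence $Z_s$ is a symbol for all $s$. By Lemma \ref{lem:harnack}, $\Z_s$ is admissible, uniformly in $s$.

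Let $\mathcal D(s)=\E\Phi(Y^{1-s},\Z_s)-\Phi^x_{1-s}(\Z_s)$, so that $\mathcal D(1)=0$. By \eqref{eq:HJ}, \eqref{eq:drift} and \eqref{eq:var},
\[
\mathcal D'(s)=\frac N2\Re\tr\big((\bar g-m)S(\bar g+m)\big)-N\Re\tr\big((\bar g-m)\dot\Z_s\big)+\mathcal E(s),\qquad|\mathcal E(s)|\lesssim\kappa(1+\E\B_s).
\]
The first two terms cancel. Furthermore, $\Omega_s=\Im\Z_s$ satisfies $\dot\Omega_s\ge\frac12S(\Im\bar g)$, and its spectrum lies in $[\eta/C,CN]$. Therefore
\[
\int_0^1\E\B_s\,ds\le2\int_0^1\tr\big(\Omega_s^{-1}\dot\Omega_s\big)ds=2\log\frac{\det\Omega_1}{\det\Omega_0}\le CT\log N.
\]
Thus $|\mathcal D(0)|\lesssim T\kappa$, which proves \eqref{eq:det}.

\textbf{Step 4 (Taylor coefficients):} For $|\zeta|\le c$, the point $\Z+\zeta\Theta$ is admissible, and
\[
\Phi(Y,\Z+\zeta\Theta)=\Phi(Y,\Z)-\Re\sum_{p\ge1}\frac{\zeta^p}p\tr(\Theta\G)^p.
\]
The same expansion holds for $\Phi_1^x$. Integrate the difference against $\zeta^{-p}$ on the circle $|\zeta|=c$. Then \eqref{eq:coef} follows from \eqref{eq:det} and Minkowski's inequality for moments.
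\end{proof}

\subsection{The scalar product}

\begin{prop}\label{prop:iso}
Let $\Z$ be admissible, with a symbol satisfying $\norm{Z(0)-\ii J}\le1/10$. Let $\mathbf u,\mathbf v$ be deterministic vectors with $\norm{\Omega^{-1/2}\mathbf u},\norm{\Omega^{-1/2}\mathbf v}\le1$. Then
\[
\big|\langle\mathbf u,(\G-E_{\M_N}[\G_1^x])\mathbf v\rangle\big|\lesssim t^{3/2}/\sqrt N.
\]
\end{prop}

\begin{proof}
The left side is at most $2$, so we may assume $t\le N^{1/3}$. Then $\kappa\le2$. Let $m=m_1(\Z)$ and $\Z_s=\Z+sS(m)$. In this proof, $\G$, $g$, $\Omega$, $B_i$ and $\B$ refer to the pair $(\sqrt{1-s}\,Y,\Z_s)$.

By Lemma \ref{lem:harnack}, $\Z_s$ is admissible, with symbol $Z+sS(m_1\circ Z)$. So Proposition \ref{prop:det} applies, with $K_i$ rescaled by $\sqrt{1-s}$. By uniqueness in the equation for $m$, we have $m_{1-s}(\Z_s)=m$. Put $F_s=\langle\mathbf u,(\G-E_{\M_N}[\G_1^x])\mathbf v\rangle$, where $\G^x_1$ is taken at the original point $\Z$. Then $F_1=0$ by \eqref{eq:sub}, and we must bound $F_0$.

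\textbf{Step 1 (The partial trace):} We claim that, for each $s$,
\begin{equation}\label{eq:gm}
\norm{g-m}\lesssim t^2/N.
\end{equation}
Apply \eqref{eq:coef} with $p=1$ and $\Theta=\eta w'w^*$, for unit vectors $w,w'$, and take expectations. This gives $\norm{\E g-m}\lesssim t^2/N$.

For the fluctuation we use (R3) in Hilbert--Schmidt norm. When $Y_e$ changes by $\xi$, with $|\xi|\le2\rho$, split the change of $g$ into its linear part and a remainder $r_e$. By Lemma \ref{lem:time}, the squared norms of the linear parts sum to
\[
\lesssim N^{-3}\sum_i\norm{\G^\Gamma(K_i\G)^\Gamma}_2^2\le CT^4/N^2.
\]
Next, $-N\Re\tr(r_e\Theta)$ is the derivative in the direction $\Theta$ of $\phi_e-\Re\tr(\V_e\G)$. This is a pluriharmonic function of the spectral parameter, and Lemma \ref{lem:entry} bounds it on an operator norm ball of radius $c\eta$ around $\Z_s$. Therefore
\[
\norm{r_e}_2^2\le\norm{r_e}_1^2\lesssim(t/N)^2\,T\,\NN_e.
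\]
By \eqref{eq:count}, these terms sum to $\lesssim t^4/N^2$. This proves \eqref{eq:gm}.

Let $\beta=\beta(s)=\min(1/s,t^2)$, so that $\beta\ge1$ and $\int_0^1\beta\,ds\le C\log N$. We have $\Omega\ge sS(\Im m)$, $\Omega\ge\eta/C$ and $t^2/N\le\eta$. So \eqref{eq:gm} implies
\begin{equation}\label{eq:kato}
S(\Im g)\lesssim\beta\,\Omega,\qquad\B\lesssim\beta T.
\end{equation}

\textbf{Step 2 (Changing one entry):} Put $\psi=\G\mathbf v$ and $\psi'=\G^*\mathbf u$, so that $\norm{\Omega^{1/2}\psi},\norm{\Omega^{1/2}\psi'}\le1$. Adding $\xi$ to an entry of $\sqrt{1-s}\,Y$ changes $F_s$ by $\sum_{r\ge1}F_{e,r}(\xi)$, where
\[
F_{e,r}=(-1)^r\langle\psi',\V_e(\G\V_e)^{r-1}\psi\rangle.
\]
Let $\mathsf a_e$ and $\mathsf b_e$ be the sums of $\sup_{|\xi|\le4\rho}|F_{e,r}|$ over $r\ge1$ and over $r\ge3$. For such $\xi$,
\[
\delta:=C\rho t\ge\norm{\Omega^{-1/2}\V_e\Omega^{-1/2}},\qquad\delta=o(1).
\]
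Let $h_e$ be the supremum over $|\xi|\le4\rho$ of $\norm{\Omega^{1/2}\G\V_e\psi}+\norm{\Omega^{1/2}\G^*\V_e\psi'}$. By \eqref{eq:ward} and \eqref{eq:kato},
\[
\sum_eh_e^2\lesssim\langle\psi,S(\Im g)\psi\rangle+\langle\psi',S(\Im g)\psi'\rangle\lesssim\beta.
\]
We have $|F_{e,r}|\le\delta^r$ for $r\ge1$, $|F_{e,r}|\le\delta^{r-1}h_e$ for $r\ge2$, and $|F_{e,r}|\le\delta^{r-2}h_e^2$ for $r\ge3$. Also $\sum_e\sup|F_{e,1}|^2\lesssim\norm\psi^2\norm{\psi'}^2/N\lesssim t^2/N$. Hence
\begin{equation}\label{eq:ab}
\max_e\mathsf a_e\lesssim\frac t{\sqrt N},\qquad\sum_e\mathsf a_e^2\lesssim\frac{\beta t^2}N,\qquad\sum_e\mathsf b_e\lesssim\frac{\beta t}{\sqrt N}.
\end{equation}

Let $\xi_e$ be an independent copy of $Y_e$, and let $\E_\xi$ average over these copies. Then $\sum_e\E_\xi F_{e,2}(\xi_e)$ differs from $\langle\psi',S(g)\psi\rangle$ by at most
\[
\frac CN\sum_{i,a,b}|\langle\psi'_a,K_i\G_{ba}K_i\psi_b\rangle|\le\frac CN\sum_i\norm{\Omega^{1/2}\psi'}\norm{B_i}_2\norm{\Omega^{-1/2}K_i\psi}\lesssim\frac tN\sqrt{N\beta T}.
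\]
Moreover, $|\langle\psi',S(g-m)\psi\rangle|\lesssim t^3/N\le t^{3/2}/\sqrt N$ by \eqref{eq:gm}. Thus
\begin{equation}\label{eq:isodrift}
\Big|\langle\psi',S(m)\psi\rangle-\sum_e\E_\xi F_{e,2}(\xi_e)\Big|\lesssim\beta\,\frac{t^{3/2}}{\sqrt N}.
\end{equation}

\textbf{Step 3 (Moments):} Fix $p$, and let $\chi(z)=(1+|z|^2)^p$ and $\Lambda=N^{C_1\eps}t^{3/2}/\sqrt N$, where $C_1$ is large and independent of $p$. The derivatives of $\chi$ are bounded by $C_p\chi$, and $\chi(z+w)\le C_p\chi(z)$ for $|w|\le1$.

For a smooth function $f$ of one entry, Taylor expansion of $\nabla f$ at $0$ gives
\[
-\frac d{ds}\E f(\sqrt{1-s}\,Y_e)=\frac12\E\big[\nabla^2f(\sqrt{1-s}\,Y_e)[\xi_e,\xi_e]\big]+O\Big(\rho^3\,\E\sup_{|z|\le\rho}\norm{\nabla^3f(z)}\Big),
\]
up to the negligible contribution of $|Y_e|>\rho$. We apply this to $\chi(F_s/\Lambda)$ for every $e$. Differentiating the series $\sum_rF_{e,r}$, we see that on the disc $|z|\le\rho$ we have $\rho^j\norm{\nabla_e^jF_s}\le C\mathsf a_e$ for $j=1,2$, and $\rho^3\norm{\nabla_e^3F_s}\le C\mathsf b_e$. The motion of $\Z_s$ contributes $\langle\psi',S(m)\psi\rangle$ to the derivative of $F_s$. By \eqref{eq:ab} and \eqref{eq:isodrift}, for $C_1$ large,
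\[
\Big|\frac d{ds}\E\chi(F_s/\Lambda)\Big|\le N^{-\eps}\beta(s)\,\E\chi(F_s/\Lambda).
\]
Here we used $\chi\ge1$ to absorb the exceptional events. Since $F_1=0$, Gr\"onwall's lemma gives $\E\chi(F_0/\Lambda)\le2$. As $p$ is arbitrary, Markov's inequality concludes the proof.
\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We work on the event $\norm{Y_i}\le3$, on which all the polynomials are bounded. When $f_j=\id_\R$, split $P_j$ into its real and imaginary parts, and replace $\id_\R$ by a smooth compactly supported function. By multilinearity and scaling, we may then assume that every $P_j$ is self-adjoint, that every $f_j$ is bounded, and that Lemma \ref{lem:lin} applies. Let $U_j=(P_j+\ii)(P_j-\ii)^{-1}$ be the Cayley transform of $P_j$.

\textbf{Step 1 (Products as coefficients of a determinant):} Let $1\le D\le N^{2/3}$ be an integer, and let $h_1,\dots,h_k$ be trigonometric polynomials of degree at most $D$, bounded by $1$. Put
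\[
Q_0=\prod_{j=1}^k(1+P_j^2)^{-1}h_j(U_j).
\]
In Steps 1 and 2 we prove that, for unit vectors $\x,\y$,
\begin{equation}\label{eq:band}
\big|\ts_NQ_0(Y)-\tau_N(Q_0(x))\big|\lesssim\frac DN+\frac{D^3}{N^2},\qquad\big|\langle\x,(Q_0(Y)-E_{\M_N}[Q_0(x)])\y\rangle\big|\lesssim\frac{D^{3/2}}{\sqrt N}.
\end{equation}

Let $L$ be the direct sum of the linearizations of $P_1,-P_1,\dots,P_k,-P_k$. Let $\mathsf e_1,\dots,\mathsf e_{2k}$ be their distinguished vectors, and $J=\sum_l\mathsf e_l\mathsf e_l^*$. Set
\[
T=3D,\qquad r=1-\frac1T,\qquad Z(\lambda)=\ii\,\frac{1+r\lambda}{1-r\lambda}\,J+\ii\eta,\qquad\Z=\Toep(Z).
\]
Then $\Im\Z=\mathsf R\otimes J+\eta$, where $\mathsf R=(r^{|\sigma-\sigma'|})_{\sigma,\sigma'}\ge1/(2T)$. The first and last columns of $\mathsf R$ are $\mathbf p=(r^\sigma)_\sigma$ and $\mathbf q=(r^{T-1-\sigma})_\sigma$. They satisfy $\langle\mathbf p,\mathsf R^{-1}\mathbf p\rangle=\langle\mathbf q,\mathsf R^{-1}\mathbf q\rangle=1$. Define $T\times T$ matrices by
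\[
\Delta_j(\sigma,\sigma')=-\frac1D\,\mathbf 1_{D\le\sigma<2D}\;r^{-(T-1-\sigma)}\,\hat h_j(T-1-\sigma-\sigma')\,r^{-\sigma'}.
\]
A Hankel matrix has norm at most the supremum of its symbol. So $\norm{\Delta_j}\le C/T$, and $\Delta_j\dom C\mathsf R$. With $\G_l=\mathsf e_l^*\G\mathsf e_l$, we set
\[
Q_\eta=\prod_{j=1}^k\mathbf q^*\G_{2j-1}\Delta_j\G_{2j}\mathbf p.
\]

Let us check that this notation is consistent at $\eta=0$. There $\G_{2j-1}$ is the Toeplitz matrix of $(P_j-\ii)^{-1}(1-r\lambda)(1-r\lambda U_j)^{-1}$. The same holds for $\G_{2j}$, with $-P_j$ and $U_j^{-1}$. Thus
\[
(\mathbf q^*\G_{2j-1})_\sigma=(P_j-\ii)^{-1}(rU_j)^{T-1-\sigma},\qquad(\G_{2j}\mathbf p)_{\sigma'}=-(P_j+\ii)^{-1}(rU_j^{-1})^{\sigma'}.
\]
For each $\sigma\in[D,2D)$, the exponent $T-1-\sigma-\sigma'$ takes every value in $[-D,D]$. So the $j$-th factor equals $(1+P_j^2)^{-1}h_j(U_j)$, as required.

Now let $\eta$ be of order $N^{-\eps}/T$. Then $Z$ is a symbol, $t\lesssim D$ and $T\kappa\lesssim D+D^3/N$. With $\mathsf e_{2k+1}=\mathsf e_1$, set
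\[
\Theta=\sum_{j=1}^k\big(\Delta_j\otimes\mathsf e_{2j-1}\mathsf e_{2j}^*+\mathbf p\mathbf q^*\otimes\mathsf e_{2j}\mathsf e_{2j+1}^*\big).
\]
We have $\Theta\dom C\,\Im\Z$. Since $\G$ is block diagonal with respect to the $2k$ summands of $L$, we also have $\tr(\Theta\G)^{2k}=2k\tr Q_\eta$. So \eqref{eq:coef} gives the first bound of \eqref{eq:band} for $Q_\eta$.

Let $\Theta'$ be $\Theta$ without the term containing $\mathsf e_{2k}\mathsf e_1^*$. For a small constant $c$, the point $\Z+c\Theta'$ is admissible. The Neumann series shows that the matrix element of its resolvent between $\mathbf q\otimes\mathsf e_1\otimes\x$ and $\mathbf p\otimes\mathsf e_{2k}\otimes\y$ is $c^{2k-1}\langle\x,Q_\eta\y\rangle$. So Proposition \ref{prop:iso} gives the second bound of \eqref{eq:band} for $Q_\eta$.

\textbf{Step 2 (Removing $\eta$):} At $\eta=0$ we have $\norm\G\le CT$, by Lemma \ref{lem:lin}. Hence $\eta\mapsto Q_\eta$ is holomorphic and bounded by $T^C$ on the disc $|\eta|\le c/T$, both for $Y$ and for $x$. Let $\eta_0=N^{-\eps}/T$. For each fixed $p$, Cauchy's estimate for the $p$-th finite difference gives
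\[
Q_0=\sum_{l=1}^p(-1)^{l-1}\binom plQ_{l\eta_0}+O(T^CN^{-p\eps})
\]
in operator norm. Taking $p$ large proves \eqref{eq:band}.

\textbf{Step 3 (Dyadic decomposition):} Let $\varphi$ be a smooth cutoff equal to $1$ on the spectra of all the $P_j$. Define $h_j$ on the circle by
\[
h_j\Big(\frac{s+\ii}{s-\ii}\Big)=\varphi(s)(1+s^2)f_j(s).
\]
Then $f_j(P_j)=(1+P_j^2)^{-1}h_j(U_j)$, $\norm{h_j}_\infty\le C$ and $\norm{h_j}_{C^\alpha}\le C\mathsf M_\alpha$. By Jackson's theorem, the de la Vall\'ee Poussin means $h_{j,D}$, of degree at most $D$, satisfy
\[
\norm{h_{j,D}}_\infty\le C,\qquad\norm{h_j-h_{j,D}}_\infty\le CD^{-\alpha}\mathsf M_\alpha\quad(\alpha=1,\tfrac32,3).
\]
Let $Q^D$ be the product built from the $h_{j,D}$, and let $D_*$ be the largest power of $2$ below $N^{2/3}$. We write
\[
Q=Q^1+\sum_{D=2,4,\dots,D_*}(Q^D-Q^{D/2})+(Q-Q^{D_*}).
\]
The last term has norm at most $C\min(\mathsf M_{3/2}/N,\mathsf M_3/N^2)$. Each difference $Q^D-Q^{D/2}$ is a sum of $k$ products as in Step 1, in which one function has supremum at most $C\min_\alpha D^{-\alpha}\mathsf M_\alpha$. Apply \eqref{eq:band} to these $O(\log N)$ products, and note that $D/N+D^3/N^2\le2D^{3/2}/N$ for $D\le N^{2/3}$. This gives \eqref{eq:trace} and \eqref{eq:scalar} with $N^{C\eps}$ in place of $N^\eps$. Since $\eps$ is arbitrary, the theorem follows.
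\end{proof}

The idea behind Theorem \ref{thm:opt} is that a long evolution applies the same block of $X$ at many energies at once. This produces $1\otimes X_b$, and a flip then produces $X_b\otimes1$. These two matrices commute, while their free counterparts do not.

\begin{proof}[Proof of Theorem \ref{thm:opt}]
\textbf{Step 1 (The model):} Let $M=\lceil2t^2/N\rceil$ and $B=\lfloor t/(3M)\rfloor$. Then
\[
M\ge2,\qquad\frac13\le\frac{t^2}{MN}\le\frac12,\qquad\frac{t^3}{3N}\le M^2B\le\frac{t^3}N\le N.
\]
Identify a subspace $\mathcal K$ of $\C^N$ with $\C^M\otimes\C^M\otimes\C^B$, with basis $|m,p,b\rangle$ and indices starting at $0$. Label $MB$ of the standard basis vectors of $\C^N$ as $e_{p,b}$. Define matrices vanishing on $\mathcal K^\perp$ by
\[
H|m,p,b\rangle=\frac{2\pi(m+Mb)}t|m,p,b\rangle,\qquad\mathsf J|m,p,b\rangle=\frac{e_{p,b}}{\sqrt M},\qquad\mathsf F|m,p,b\rangle=|p,m,b\rangle.
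\]
With $\delta=(\log N)^{-15}$, we take $A_1=H$, $A_2=\sqrt\delta\,\mathsf J$ and $A_3=\mathsf F$. Thus $P=H+\delta\,\mathsf J^*X\mathsf J$, and $e^{\ii tH}=1$.

\textbf{Step 2 (Perturbation theory):} Let $\mathcal C$ be the boundary of the rectangle $|\Re z|\le5$, $|\Im z|\le1/t$. For $z\in\mathcal C$, put $W=|H-z|^{-1/2}$. Then $\norm{\oint_{\mathcal C}W^2|dz|}\le C\log N$. The matrix $\Delta=\mathsf JW^2\mathsf J^*$ is diagonal, with entries $M^{-1}\sum_m|2\pi(m+Mb)/t-z|^{-1}$. Hence $\tr\Delta\le Ct\log N$ and $\norm\Delta\le Ct\log N/M$. It follows that
\[
\norm{\E(\Delta^{1/2}X\Delta^{1/2})^2}=\norm\Delta\tr\Delta/N\le C\log^2N.
\]
A Hermitian Gaussian matrix with variance parameter $\sigma^2$ has norm larger than $s\sigma$ with probability at most $2Ne^{-s^2/2}$ \cite{Tro}. Its semicircular analogue has norm at most $2\sigma$ \cite{HP}. Using a net in $z$, we get with high probability
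\[
\sup_{z\in\mathcal C}\norm{W\mathsf J^*X\mathsf JW}=\sup_{z\in\mathcal C}\norm{\Delta^{1/2}X\Delta^{1/2}}\le C\log^2N,
\]
and the same bound holds for $x$.

Expand the resolvent in $e^{\ii tP}=\frac1{2\pi\ii}\oint_{\mathcal C}e^{\ii tz}(z-P)^{-1}dz$ in powers of $\delta$. The integrand of order $j$ has the form $W\Xi(z)W$, with $\norm{\Xi(z)}\le C(C\delta\log^2N)^j$. By the Cauchy--Schwarz inequality, its integral has norm at most $C\log N\,(C\delta\log^2N)^j$. The term of order one is
\[
\ii\delta\int_0^te^{-\ii sH}\mathsf J^*X\mathsf Je^{\ii sH}ds=\frac{\ii\delta t}M\tilde X,\qquad\tilde X=\sum_{m,b}W_{mb}^*XW_{mb},\qquad W_{mb}=\sum_pe_{p,b}\langle m,p,b|.
\]
Therefore $\sin(tP)=\frac{\delta t}M\tilde X+O(\delta^2\log^5N)$, and the main term has norm $O(\delta\log^3N)$. All these operators are supported on $\mathcal K$, so
\begin{equation}\label{eq:four}
\tr Q=\Big(\frac{\delta t}M\Big)^4\tr(\tilde X\mathsf F)^4+O\big(\delta^4M^2B/\log N\big).
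\end{equation}
The same holds for $x$, with $N\tau_N$ in place of $\tr$.

\textbf{Step 3 (The two values):} Let $X_b$ be the $M\times M$ block of $X$ on the vectors $(e_{p,b})_p$. Then $\tilde X=\bigoplus_b1\otimes X_b$ and $\mathsf F\tilde X\mathsf F=\bigoplus_bX_b\otimes1$. So, with high probability,
\[
\tr(\tilde X\mathsf F)^4=\sum_b(\tr X_b^2)^2\ge\frac1B\Big(\sum_b\tr X_b^2\Big)^2=(1+o(1))\frac{BM^4}{N^2}.
\]
On the free side, $\tr(W_{mb}\mathsf FW_{m'b'}^*)$ equals $1$ if $(m,b)=(m',b')$ and $0$ otherwise. Hence $E_{\M_N}[\tilde x\mathsf F\tilde x]$ is $1/N$ times the projection onto $\mathcal K$. Summing over the two non-crossing pairings of four points gives
\[
N\tau_N\big((\tilde x\mathsf F)^4\big)=\frac{2BM^2}{N^2}.
\]
As $M\ge2$, the two values differ by at least $BM^4/(3N^2)$. By \eqref{eq:four}, $|\tr Q(X,A)-N\tau_N(Q(x,A))|\ge c\,\delta^4M^2B$, which proves the theorem.
\end{proof}

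\begin{proof}[Proof of Theorem \ref{thm:free}]
We follow the deduction in \cite{PS}. Let $i_1\ne i_2\ne\dots\ne i_p$, and let $b_j$ be a polynomial in $A_{i_j},A_{i_j}^*$ minus its normalized trace. Put $w_j=e^{\ii(y_{i_{j+1}}-y_{i_j})P}$, with $i_{p+1}=i_1$. It suffices to show that $\ts_N(b_1w_1\cdots b_pw_p)\to0$ almost surely.

Here $\mathsf M_{3/2}\le CN^{1-3\eps/2}$. By Theorem \ref{thm:main} and the Borel--Cantelli lemma, we may replace $Y$ by $x$. The law of $P(x)$ is absolutely continuous \cite[Theorem 1.1]{SS}, so $\tau_N(w_j)\to0$ for $j<p$ by the Riemann--Lebesgue lemma. We may therefore replace these $w_j$ by $w_j-\tau_N(w_j)$, at a cost $o(1)$. Finally, split $w_p$ into its centered part and its trace. Both resulting words are alternating products of centered free elements, so their traces vanish.
\end{proof}

\end{document}
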